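\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\title{\bf Maximum Entropy Distributions:\\ A Short Proof of the Bit Complexity Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximum entropy distribution on a finite subset of $\Z^m$ can be approximately described by a dual vector with $m$ coordinates, and the description is useful when this vector is short. Straszak and Vishnoi proved that, if the convex hull of the support is cut out by inequalities with small integer coefficients, then \emph{every} marginal vector has an $\eps$-optimal dual solution whose length is polynomial in the input parameters and in $\log 1/\eps$. We give a short elementary proof of their theorem at full strength. We put a floor under each exponential in the dual objective and take the shortest vector in a sublevel set of the resulting function. If this vector were long, an averaging argument would give a direction in which to shorten it. The proof uses no duality, no conic decomposition and no iteration.
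\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cF\subseteq\Z^m$ be a finite set with weights $p_\alpha>0$, and let $P:=\conv(\cF)$. The max-entropy distribution $q^\theta$ with marginal vector $\theta\in P$ is the solution of
\begin{equation}\label{eq:primal}
\max\Big\{\sum_{\alpha\in\cF}q_\alpha\log\frac{p_\alpha}{q_\alpha}\;:\;
\sum_{\alpha\in\cF}q_\alpha\,\alpha=\theta,\ \ \sum_{\alpha\in\cF}q_\alpha=1,\ \ q\ge0\Big\}.
\end{equation}
Since $\cF$ is often exponentially large, algorithms work with the $m$-variable dual program
\begin{equation}\label{eq:dual}
g(\theta):=\inf_{y\in\R^m}h_\theta(y),\qquad\text{where}\quad
h_\theta(y):=\log\sum_{\alpha\in\cF}p_\alpha e^{\ip{\alpha-\theta,y}}.
\end{equation}

\paragraph{Bit complexity.}
Writing down the numbers $e^{y_i}$ can take on the order of $\norm{y}$ bits, so one needs short near-optimal solutions of~\eqref{eq:dual}. Singh and Vishnoi~\cite{SinghV14} gave a bound that is inversely proportional to the distance from $\theta$ to the boundary of $P$. On the boundary itself, the infimum is not attained. Straszak and Vishnoi~\cite{SV19} proved a bound that is uniform over $P$ and logarithmic in the accuracy; variants for spanning trees and for matroids had appeared in~\cite{AGMGS10,AO17}. B\"urgisser, Li, Nieuwboer and Walter~\cite{BLNW20} extended the bound to real supports, with what they describe as small modifications of the same proof. These bounds remain in use (see, e.g.,~\cite{LZ26,Sakabe26}), and we know of no other proof of the general statement. This paper gives a simpler one.

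\paragraph{Stability.}
Straszak and Vishnoi also deduced from their bound that $q^\theta$ changes little when $\theta$ is perturbed. We include a shorter version of this deduction.

\section{Our results}

Throughout, $\norm{\cdot}$ is the Euclidean norm and logarithms are natural. We write $M$ for the unary facet complexity of $P$, which bounds the integer coefficients of the inequalities describing $P$ (Definition~\ref{def:fc}). We also set
\[
L_p:=\max_{\alpha\in\cF}|\log p_\alpha|,\qquad
\kappa:=\frac{\sum_{\alpha\in\cF}p_\alpha}{\min_{\alpha\in\cF}p_\alpha},
\qquad\text{so that}\quad 0\le\log\kappa\le 2L_p+\log|\cF|.
\]

\subsection{Bit complexity}

\begin{theorem}[Bit complexity -- Simplified; see Theorem~\ref{thm:main}]\label{thm:simple}
For all $\theta\in P$ and $\eps\in(0,1]$, the program~\eqref{eq:dual} has an $\eps$-optimal solution of length at most
\[
2m^{3/2}M\Big(2L_p+\log|\cF|+\log\frac e\eps\Big).
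\]
\end{theorem}

\noindent
This is the main theorem of Straszak and Vishnoi~\cite[Theorem~4.1]{SV19}, with explicit constants. As there, the weights are arbitrary, $P$ need not be full-dimensional, and $\theta$ may lie on the boundary. Our contribution is the proof. The same argument gives the extension in~\cite{BLNW20} up to a constant factor (Remark~\ref{rem:real}).

\subsection{Stability}

\begin{theorem}[Stability -- Simplified; see Theorem~\ref{thm:stab}]
If $\theta_1,\theta_2\in P$ are at distance at most $\eps\in(0,1]$, then
$\norm{q^{\theta_1}-q^{\theta_2}}_1\le\poly\big(m,M,L_p,\log|\cF|,\log\frac1\eps\big)\sqrt\eps$.
\end{theorem}

\section{Technical overview}

\paragraph{Theorem~\ref{thm:simple} -- previous work.}
The proof in~\cite{SV19} repairs a given near-optimal solution $y^\star$. It first finds a vertex of $P$ that maximizes $\ip{\cdot,y^\star}$. Farkas' lemma expresses $y^\star$ as a nonnegative combination of the constraint normals at that vertex, and Carath\'eodory's theorem reduces the combination to $m$ terms. The coefficients are then truncated one at a time. Each truncation is shown to cost at most $\eps/2m$, by separate estimates for the points on and off the corresponding facet. The truncations can be merged into one step, but the sparse conic decomposition is still needed to define the new vector.

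\paragraph{Theorem~\ref{thm:simple} -- proof overview.}
We modify the objective, after which the solution needs no repair.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item \textbf{Floor.} Replace each exponential in~\eqref{eq:dual} by its maximum with a small constant $\tau$. Let $y$ be the shortest vector that is nearly optimal for the new objective.
\item \textbf{Average.} The function $\ip{\cdot,y}$ varies by only a logarithmic amount over the points whose exponentials are at least $\tau$. If $y$ is long, these points must all lie on one face of $P$, with an outer normal $a$ satisfying $\ip{a,y}>0$.
\item \textbf{Shorten.} A small step from $y$ in the direction $-a$ decreases the norm and increases no term of the new objective. This contradicts the choice of $y$.
\end{enumerate}
The floor is what makes step (c) possible. In the original objective the terms off the face grow during this step, and their growth must be estimated. With the floor they do not change.

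The new ingredient is the floor combined with the extremal choice of $y$. The use of integral slacks, and the observation that moving against a facet normal cannot increase the terms on that facet, come from~\cite{SV19}. The averaging in step (b) is a known device. Singh and Vishnoi~\cite{SinghV14} show that small coefficients yield a point deep inside $P$, and they bound dual solutions by the reciprocal of the depth of $\theta$. Our Lemma~\ref{lem:face} is also a close relative of the vertex--facet distance inequality of Beck and Shtern~\cite[Lemma~3.1]{BS17}, from the analysis of the Frank--Wolfe method. We prove the lemma directly, and Section~\ref{sec:proof} relies on none of these results.

\section{Proof of the bit complexity bound}\label{sec:proof}

\begin{definition}[Unary facet complexity~\cite{SV19}]\label{def:fc}
The number $\fc(P)$ is the least positive integer $M$ for which one can write
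\begin{equation}\label{eq:P}
P=\{x\in H:\ \ip{a_i,x}\le b_i\text{ for all }i\in I\}
\end{equation}
with $H\subseteq\R^m$ an affine subspace, $I$ finite, $a_i\in\{-M,\dots,M\}^m$ and $b_i\in\R$.
\end{definition}

\noindent
Rounding each $b_i$ down cuts off no point of $\cF$, so we may take all $b_i$ to be integers.

\begin{theorem}[Bit complexity bound]\label{thm:main}
Let $\cF\subseteq\Z^m$ be finite, $P=\conv(\cF)$, $M=\fc(P)$ and $p:\cF\to\R_{>0}$. For every $\theta\in P$ and $\eps\in(0,1]$ there is a $y\in\R^m$ with
\[
h_\theta(y)\le g(\theta)+\eps\qquad\text{and}\qquad
\norm{y}\le R_\eps:=(m+1)\sqrt m\,M\log\frac{e\kappa}{\eps}.
\]
\end{theorem}

\noindent
The description~\eqref{eq:P} enters only through the following lemma.

\begin{lemma}[Common face]\label{lem:face}
Let $\emptyset\ne S\subseteq\cF$, $y\in\R^m$ and $\Delta\geq 0$ satisfy $\ip{\gamma-\alpha,y}\le\Delta$ for all $\gamma\in\cF$ and $\alpha\in S$. If $\norm{y}>(m+1)\sqrt m\,M\Delta$, then there is an $a\in\R^m$ such that $\ip{a,y}>0$ and every point of $S$ maximizes $\ip{a,\cdot}$ over $P$.
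\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_k$ be a maximal affinely independent subset of $S$, so that $k\le m+1$. Put
\[
c:=\frac{\alpha_1+\dots+\alpha_k}{k},\qquad x:=c+\frac{1}{k\sqrt m\,M}\cdot\frac{y}{\norm y}.
\]
By hypothesis, $\ip{z-c,y}\le\Delta$ for all $z\in P$, whereas $\ip{x-c,y}>\Delta$. So $x\notin P$, and $x$ violates some constraint $\ip{a,\cdot}\le b$ of~\eqref{eq:P}, where each equation of $H$ counts as two inequalities. As $c$ satisfies this constraint, $\ip{a,y}>0$.

It remains to see that the constraint is tight on $S$. This is clear if it comes from $H$. Otherwise $\norm a\le\sqrt m\,M$, and
\begin{equation}\label{eq:slack}
\sum_{j=1}^k\big(b-\ip{a,\alpha_j}\big)=k\big(b-\ip{a,c}\big)<k\ip{a,x-c}\le1.
\end{equation}
The summands are nonnegative integers, so they all vanish. Thus the constraint is tight on the affine hull of $\alpha_1,\dots,\alpha_k$, which contains $S$.
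\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\theta\in P$, for every $y$ some exponent $\ip{\alpha-\theta,y}$ is nonnegative, so $g(\theta)\ge\log\min_\alpha p_\alpha$ is finite. Scaling $p$ changes neither $\kappa$ nor $h_\theta-g(\theta)$, so we may assume that $g(\theta)=0$. Define
\[
\tau:=\frac{\eps}{\sum_{\alpha\in\cF}p_\alpha},\qquad
Z(y):=\sum_{\alpha\in\cF}p_\alpha\max\big\{e^{\ip{\alpha-\theta,y}},\,\tau\big\}.
\]
Then $e^{h_\theta}\le Z\le e^{h_\theta}+\eps$, and hence $\inf Z\le1+\eps<e^\eps$. The closed set $\{Z\le e^\eps\}$ is therefore nonempty. Let $y$ be a shortest vector in it. Then $h_\theta(y)\le\eps$, and we claim that $\norm y\le R_\eps$.

Let $S:=\{\alpha\in\cF: e^{\ip{\alpha-\theta,y}}\ge\tau\}$. This set is nonempty, as otherwise $1\le e^{h_\theta(y)}<\eps$. For $\gamma\in\cF$ we have $p_\gamma e^{\ip{\gamma-\theta,y}}\le Z(y)\le e$, so for every $\alpha\in S$,
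\[
e^{\ip{\gamma-\alpha,y}}=\frac{e^{\ip{\gamma-\theta,y}}}{e^{\ip{\alpha-\theta,y}}}\le\frac{e}{p_\gamma\tau}\le\frac{e\kappa}{\eps}.
\]

Suppose that $\norm y>R_\eps$. Take $a$ from Lemma~\ref{lem:face} with $\Delta=\log(e\kappa/\eps)$, and move from $y$ to $y-ta$ for a small $t>0$. The terms of $Z$ with $\alpha\in S$ do not increase, because $\theta\in P$ gives $\ip{\alpha-\theta,a}\ge0$. The other terms do not change, because their exponentials stay below $\tau$. So $Z(y-ta)\le e^\eps$. But $\ip{a,y}>0$ makes $y-ta$ shorter than $y$, a contradiction.
\end{proof}

\begin{remark}[Large $\eps$]
The radius in~\cite{SV19} is written as $O\big(m^{3/2}M(A+\log\frac m\eps)\big)$, with $A:=L_p+\log|\cF|$, for all $\eps>0$. The range $\eps>1$ needs nothing new. If $\eps\ge\log\kappa$, then $y=0$ works, since $h_\theta(0)\le g(\theta)+\log\kappa$. If $1<\eps<\log\kappa$, use the solution for accuracy $1$. In this case $A>1/2$ and $\log\eps\le\eps/e\le2A/e$, so $R_1$ has the required order.
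\end{remark}

\begin{remark}[Real supports]\label{rem:real}
For a finite $\cF\subseteq\R^m$ with at least two points, the \emph{facet gap} $\varphi$ of~\cite{BLNW20} is the least distance from a point of $\cF$ to the affine hull of a facet of $P$ that does not contain it. In~\eqref{eq:P}, let $H$ be the affine hull of $P$ and let the $a_i$ be the unit facet normals parallel to $H$. In the lemma, take $x:=c+\varphi y/(k\norm y)$. The sum in~\eqref{eq:slack} is then less than $\varphi$, while each summand is $0$ or at least $\varphi$. The rest of the argument is unchanged and gives $\norm y\le(\dim P+1)\,\varphi^{-1}\log(e\kappa/\eps)$. This is~\cite[Theorem~2.4]{BLNW20} up to a constant factor.
\end{remark}

\section{Proof of the stability bound}\label{sec:stab}

\begin{theorem}[Stability bound]\label{thm:stab}
In the setting of Theorem~\ref{thm:main}, if $\theta_1,\theta_2\in P$ and $\norm{\theta_1-\theta_2}\le\eps$, then
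$\norm{q^{\theta_1}-q^{\theta_2}}_1\le4\sqrt{R_\eps\,\eps}$.
\end{theorem}

\noindent
This recovers~\cite[Theorem~5.1]{SV19}, without the dependence on the diameter of $\cF$ that appears there. As in that paper, we use two standard facts. The first is strong duality: for every $\theta\in P$, the value of~\eqref{eq:primal} is $g(\theta)$ (see, e.g.,~\cite[Section~1.2.1]{BLNW20}). The second is Pinsker's inequality, $\norm{q-q'}_1\le\sqrt{2\,KL(q,q')}$ for probability distributions $q,q'$.

\begin{proof}
For $y\in\R^m$, let $q^y$ be the distribution with $q^y_\alpha\propto p_\alpha e^{\ip{\alpha,y}}$. Since $q^\theta$ has mean $\theta$,
\[
KL(q^\theta,q^y)=h_\theta(y)-\sum_{\alpha\in\cF}q^\theta_\alpha\log\frac{p_\alpha}{q^\theta_\alpha}=h_\theta(y)-g(\theta).
\]
By symmetry assume that $g(\theta_2)\le g(\theta_1)$, and let $y$ be given by Theorem~\ref{thm:main} for $\theta_2$. Then
\[
h_{\theta_1}(y)=h_{\theta_2}(y)+\ip{\theta_2-\theta_1,y}\le g(\theta_1)+(1+R_\eps)\eps.
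\]
By Pinsker's inequality and $R_\eps\ge1$,
\[
\norm{q^{\theta_1}-q^{\theta_2}}_1\le\norm{q^{\theta_1}-q^y}_1+\norm{q^{\theta_2}-q^y}_1
\le\sqrt{2(1+R_\eps)\eps}+\sqrt{2\eps}\le4\sqrt{R_\eps\,\eps}.\qedhere
\]
\end{proof}

\end{document}
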